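\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Division with remainder and $A_\infty$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Sharapov and Skvortsov on deforming a family of differential graded algebras into a minimal $A_\infty$-algebra. Both the $A_\infty$-structure and its Maurer--Cartan elements are obtained in closed form, as remainders in a division of formal power series. As an example, we compute all higher products associated with the Weyl--Moyal $\ast$-product.
\end{abstract}

\maketitle

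\section{Introduction}

Every Hochschild cocycle of total degree two deforms a graded associative algebra to first order as an $A_\infty$-algebra \cite{St}, but the higher orders may be obstructed. Sharapov and Skvortsov \cite{SS} found that a one-parameter family of differential graded algebras (DGA's) carries an infinite sequence of cocycles that are never obstructed. The resulting $A_\infty$-algebras describe slightly broken higher-spin symmetry \cite{SS1} and supply the interaction vertices of formal higher-spin gravity \cite{SS2}.

Their proof starts from the higher pre-Jacobi identities for braces \cite{GV} and Getzler's $A_\infty$-structure on Hochschild cochains \cite{Getz}. These give a cup product, which defines a nonlinear flow on $A_\infty$-structures depending on an auxiliary variable of degree two. A second flow transports the Maurer--Cartan (MC) elements. The later accounts \cite{SS2,SS3} use the same method, and we know of no other proof in this generality.

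In this paper, we replace all of these steps by division with remainder. The statement to be proved, Theorem 1.1 of \cite{SS}, is the following.

\begin{theorem}\label{Th}
Let $A=\bigoplus A_l$ be a family of DGA's with parameter $t$ and differential $\partial:A_l\to A_{l-1}$. Put\footnote{The factor $(-1)^{\deg a_1}$ comes from suspension. It is implicit in the statement given in \cite{SS} and appears there in the definition of $m_2$ and in the example.}
\begin{align*}
\mu(a_1,a_2)&=(-1)^{\deg a_1}a_1\cdot a_2\,,\\
\Delta_n(a_1,\ldots,a_n)&=(-1)^{\deg a_1}(a_1\cdot a_2)'\cdot\partial a_3\cdots\partial a_n\,,\qquad n\geq 2\,,
\end{align*}
where the prime differentiates the multiplication law w.r.t.\ $t$. Then each $\Delta_n$ is a Hochschild cocycle, and for any linear combination $\Delta=\sum_{n=2}^N\lambda_n\Delta_n$ there is a minimal $A_\infty$-structure
$$
m=\mu+s\Delta+O(s^2)
$$
on $A[[s]]$. Every $a\in A_1$ with $a\cdot a=0$ extends to an MC element $a+O(s)$ of $m$.
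\end{theorem}

Both $\partial$ and the coefficients $\lambda_n$ may depend on $t$, and $m$ is multilinear over functions of $t$.

The construction is as follows. Replacing $t$ by $t+z$ turns the product and differential of $A$ into operations $\ast$ and $d$ on $A[[z]]$. Let $\tau$ be the identity map of $A$, regarded as an element of the convolution algebra of cochains with values in $A[[z]]$, and put $P(x)=\sum_n\lambda_nx^{n-2}$. Then
\begin{center}
\emph{$m$ is the remainder of $-\tau^2$ on right division by $z-sP(d\tau)$.}
\end{center}
The cochain $m\circ m$ turns out to be both a remainder and a multiple of the divisor, so it vanishes. The MC element is likewise the remainder of $a(t+z)$. For $\Delta=\Delta_3$ the rule amounts to
\begin{equation}\label{rec}
\begin{gathered}
m_n(a_1,\ldots,a_n)=(-1)^{\deg a_1}s^{n-2}\,y_n(0)\,,\\
y_2(z)=a_1\ast a_2\,,\qquad y_{i}(z)=\frac{y_{i-1}(z)-y_{i-1}(0)}{z}\ast da_i\,.
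\end{gathered}
\end{equation}
Since no differential equation is integrated, we never divide by an integer. For formal families, the assumption of characteristic zero made in \cite{SS} can therefore be dropped.

The idea that such $A_\infty$-algebras promote the deformation parameter to an element of the algebra is due to Sharapov and Skvortsov \cite{SS1}. That paper also gives explicit formulas for the products when $\Delta=\Delta_3$ and $A$ is the trivial extension of an algebra by itself. Our two tools are classical: the convolution algebra from the theory of twisting cochains \cite{Br,LV}, and formal Weierstrass division \cite[Ch.~IV, \S 9]{Lang}. What we add is the description of the deformation as a remainder and the proof that follows from it.

Sec.~2 fixes the notation and signs, and Sec.~3 proves the division statement. In Sec.~4 we prove Theorem \ref{Th}, compare $m$ with the structure of \cite{SS}, and work out an example.

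\section{$A_\infty$-algebras and convolution}

Modules and multilinear maps are taken over a commutative ring $R$, which will be the ring of functions of $t$. The formal variables $t$, $z$, $s$ have degree zero, and power series with coefficients in a graded module are formed degree by degree. Algebras need not have a unit.

Let $A=\bigoplus A_l$ be a graded associative algebra and write $|a|=\deg a-1$. An \emph{$n$-cochain of degree $p$} is a multilinear map $f:A^n\to A$ with
$$
\deg f(a_1,\ldots,a_n)=p+|a_1|+\cdots+|a_n|\,.
$$
Denote by $C$ the graded module of finite sums of $n$-cochains, $n\geq1$. The identity map $\tau(a)=a$ has degree $1$, while $\mu$ and the $\Delta_n$'s have degree $2$. For $m$ of degree $2$, set
$$
(f\circ m)(a_1,\ldots,a_n)=\sum_{0\leq i<j\leq n}(-1)^{\epsilon_i}f(a_1,\ldots,a_i,m(a_{i+1},\ldots,a_j),\ldots,a_n)\,,
$$
where $\epsilon_i=|a_1|+\cdots+|a_i|$. This operation extends bilinearly to power series.

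\begin{definition}
A \emph{minimal deformation} of $A$ is an element $m\in C[[s]]$ of degree $2$, with no unary component, such that $m|_{s=0}=\mu$ and $m\circ m=0$.
\end{definition}

The components $m_2,m_3,\ldots$ of such an $m$ form a minimal $A_\infty$-structure on $A[[s]]$, with the sign conventions of \cite{SS}. If $m=\mu+s\Delta+O(s^2)$, then the coefficient of $s$ in $m\circ m=0$ reads
\begin{equation}\label{coc}
\mu\circ\Delta+\Delta\circ\mu=0\,,
\end{equation}
which is the Hochschild cocycle condition. For $b\in A_1[[s]]$ and $f\in C[[z,s]]$ with $n$-ary components $f_n$, we write
$$
f(b)=\sum_n f_n(b,\ldots,b)\,.
$$
The sum is finite at each order in $z$ and $s$. One calls $b$ an \emph{MC element} of $m$ if $m(b)=0$.

Suppose now that $A[[z]]$ is a DGA over $R[[z]]$, with product $\ast$ and differential $d$ of degree $-1$. Extend these operations linearly in $s$ to $B=A[[z,s]]$. The elements of $\mathcal C=C[[z,s]]$ can be viewed as $B$-valued cochains on $A$. Their \emph{convolution product} and differential are
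\begin{align*}
(fg)(a_1,\ldots,a_n)&=\sum_{0<i<n}(-1)^{\epsilon_i\deg g}f(a_1,\ldots,a_i)\ast g(a_{i+1},\ldots,a_n)\,,\\
(df)(a_1,\ldots,a_n)&=d\big(f(a_1,\ldots,a_n)\big)\,.
\end{align*}
Associativity, the Leibniz rule and $d^2=0$ are inherited term by term from $B$, so $\mathcal C$ is a DGA over $R[[z,s]]$. For $b\in A_1[[s]]$ we have $|b|=0$, and hence $f\mapsto f(b)$ is a homomorphism of DGA's $\mathcal C\to B$ taking $\tau$ to $b$.

Any $m\in C[[s]]$ of degree $2$ satisfies
\begin{equation}\label{rules}
\begin{gathered}
\tau\circ m=m\,,\qquad (d\tau)\circ m=dm\,,\\
(fg)\circ m=f(g\circ m)+(-1)^{\deg g}(f\circ m)g\,.
\end{gathered}
\end{equation}
The first two relations are immediate. The third says that $m$ is inserted either into $g$ or into $f$. In the latter case it raises by one the total degree of the arguments preceding those of $g$, which accounts for the sign.

\section{Division with remainder}

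Let $X$ be a graded $R$-module and suppose that $E=X[[z,s]]$ is a DGA over $R[[z,s]]$ with differential $d$. We will need the two cases $E=\mathcal C$ and $E=B$. Fix a polynomial $P\in R[x]$ and an element $c\in E$ of degree $0$ with $dc=0$, and put\footnote{The expressions $P(c)$ and $w$ serve only as right multipliers, with $fc^0=f$. No unit is required.}
$$
w=z-sP(c)\,,\qquad I=Ew\,.
$$
We write $f\equiv g$ if $f-g\in I$. The submodule $I$ is a left ideal. Moreover, $d(fw)=(df)w$, and $(fw)g=(fg)w$ whenever $gc=cg$. Therefore:
\begin{quote}
\emph{A congruence may be multiplied on the left by any element, multiplied on the right by any element commuting with $c$, and acted on by $d$.}
\end{quote}
Define three operators on $E$ by
$$
\pi f=f|_{z=0}\,,\qquad \sigma f=\frac{f-\pi f}{z}\,,\qquad Hf=fP(c)\,.
$$

\begin{proposition}\label{div}
For each $f\in E$ there is a unique $q\in E$ such that the remainder $\rho(f)=f-qw$ is independent of $z$, that is, lies in $X[[s]]$. Explicitly,
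\begin{equation}\label{rho}
\rho(f)=\sum_{j\geq0}s^j\,\pi(H\sigma)^jf\,.
\end{equation}
In particular, if $f$ is independent of $z$ and $f\equiv0$, then $f=0$.
\end{proposition}

\begin{proof}
The condition $\sigma(f-qw)=0$ reads $(1-s\sigma H)q=\sigma f$. Its only solution is $q=\sum_{j\geq 0}(s\sigma H)^j\sigma f$. Then $\rho(f)=\pi(f-qw)=\pi f+s\pi Hq$, which is (\ref{rho}). If $f=qw$ is independent of $z$, then both $q$ and $0$ satisfy the condition, so $q=0$.
\end{proof}

\section{Minimal deformations of families}

\subsection{Families of DGA's}
As in \cite{SS}, a formal one-parameter family is a DGA structure over $R=k[[t]]$ on $A=V[[t]]$, where $V$ is a graded vector space over a field $k$. Thus $a\cdot b=\sum_j t^j\phi_j(a,b)$ and $\partial=\sum_jt^j\partial_j$ for some operations $\phi_j$ and $\partial_j$ on $V$. The DGA axioms are identities between power series in $t$, so they survive the substitution $t\mapsto t+z$. Hence the $R[[z]]$-linear operations
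\begin{equation}\label{shift}
\begin{aligned}
a\ast b&=\sum_j(t+z)^j\phi_j(a,b)=a\cdot b+z\,(a\cdot b)'+O(z^2)\,,\\
d&=\sum_j(t+z)^j\partial_j=\partial+O(z)
\end{aligned}
\end{equation}
make $A[[z]]$ into a DGA. Writing $\hat a=a(t+z)$ for $a=a(t)\in A$, we also have
\begin{equation}\label{hat}
\hat a\ast\hat b=\widehat{a\cdot b}\,,\qquad \hat a|_{z=0}=a\,.
\end{equation}
The proof of Theorem \ref{Th} uses nothing else about the family. It therefore applies equally to polynomial families, and to smooth ones, for which $t\mapsto t+z$ means taking the Taylor series in $z$.

\subsection{Deformation of the product}
Given $\Delta=\sum_{n=2}^N\lambda_n\Delta_n$ with $\lambda_n\in R$, apply Sec.~3 to
$$
E=\mathcal C\,,\qquad c=d\tau\,,\qquad P(x)=\sum_{n=2}^N\lambda_nx^{n-2}\,.
$$
Define $m=\rho(-\tau^2)$. This is an element of $C[[s]]$ of degree $2$, and
\begin{equation}\label{m}
m+\tau^2=qw
\end{equation}
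for some $q\in\mathcal C$.

\begin{proposition}\label{main}
The cochain $m$ is a minimal deformation of $A$, and $m=\mu+s\Delta+O(s^2)$.
\end{proposition}

\begin{proof}
By (\ref{shift}), $-\tau^2=\mu+z\Delta_2+O(z^2)$ and $c=\partial+O(z)$. The first two terms of (\ref{rho}) are therefore $\mu$ and $s\,\pi(\Delta_2P(c))=s\Delta$. None of $\pi$, $\sigma$, $H$ lowers the number of arguments, so $m$ has no unary component.

To prove that $m\circ m=0$, consider the $R[[z,s]]$-linear operator
$$
\nabla f=f\circ m+f\tau
$$
on $\mathcal C$. By (\ref{rules}) and (\ref{m}),
$$
\nabla(fg)=f\,\nabla g+(-1)^{\deg g}(f\circ m)g\,,\qquad \nabla\tau=m+\tau^2\equiv0\,.
$$
Applying $d$ to the last congruence gives $c\circ m+c\tau-\tau c\equiv0$, that is, $\nabla c\equiv\tau c$. Hence, for every $f\in\mathcal C$,
$$
\nabla(fc)=f\,\nabla c+(f\circ m)c\equiv f\tau c+(f\circ m)c=(\nabla f)c\,.
$$
By iteration, $\nabla(fc^j)\equiv(\nabla f)c^j$ for all $j$. Since $w$ is a polynomial in $c$, it follows that $\nabla(qw)\equiv(\nabla q)w\equiv0$. Now apply $\nabla$ to Eq.~(\ref{m}):
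$$
0\equiv\nabla m+\nabla(\tau^2)=(m\circ m+m\tau)+(\tau\,\nabla\tau-m\tau)\equiv m\circ m\,.
$$
As $m\circ m$ is independent of $z$, it vanishes by Proposition \ref{div}.
\end{proof}

Taking $\Delta=\Delta_n$ in (\ref{coc}), we see that each $\Delta_n$ is a Hochschild cocycle. This proves the first part of Theorem \ref{Th}.

\subsection{Deformation of MC elements}
Let $a\in A_1$ satisfy $a\cdot a=0$, and put $e=d\hat a$. We apply Sec.~3 again, with the same $P$, to the algebra $E=B$ and with $e$ in the role of $c$. In this subsection, remainders and congruences refer to the divisor $z-sP(e)$.

\begin{proposition}\label{MC}
The remainder $b=\rho(\hat a)\in A_1[[s]]$ is an MC element of $m$, and $b|_{s=0}=a$.
\end{proposition}

\begin{proof}
By (\ref{rho}) and (\ref{hat}), $b|_{s=0}=a$ and $\hat a\ast\hat a=0$. Applying $d$ to the latter equality gives $e\ast\hat a=\hat a\ast e$. So congruences may be multiplied on the right by $\hat a$ as well as by $e$. From $b\equiv\hat a$ we obtain
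$$
b\ast b\equiv b\ast\hat a\equiv\hat a\ast\hat a=0\,,\qquad db\equiv e\,.
$$
By induction on $j\geq 1$, we also have
$$
x\ast(db)^j\equiv x\ast(db)^{j-1}\ast e\equiv x\ast e^j\qquad\forall x\in B\,.
$$
Now evaluate Eq.~(\ref{m}) at $b$:
$$
m(b)+b\ast b=q(b)\ast\big(z-sP(db)\big)\equiv q(b)\ast\big(z-sP(e)\big)\equiv0\,.
$$
Thus $m(b)\equiv0$. As $m(b)$ is independent of $z$, it vanishes by Proposition \ref{div}.
\end{proof}

The proof of Theorem \ref{Th} is complete.

\begin{remark}
Although the theorem does not require it, for $\lambda_n\in k$ our $m$ coincides with the structure constructed in \cite{SS}. The latter is $\tilde m|_{u=0}$, where $u$ has degree $2$ and $\tilde m$ is the unique formal solution of
\begin{equation}\label{flow}
\tilde m_{(s)}=\sum_n\lambda_n\,\tilde m_{(t)}\cup\underbrace{\tilde m_{(u)}\cup\cdots\cup\tilde m_{(u)}}_{n-2}\,,\qquad \tilde m|_{s=0}=\mu+u\partial\,.
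\end{equation}
Here the subscripts denote partial derivatives, the products are taken from left to right, and $f\cup g=\tilde m\{f,g\}$ is the Koszul-signed sum of all substitutions of $f$ and $g$, in this order, into $\tilde m$.

We claim that the solution is $\tilde m=m+u\delta$, where $\delta=\rho(c)$ in the notation of Sec.~4.2. This cochain obeys the initial condition, and
$$
\tilde m+\tau^2-uc=\tilde qw
$$
for some $\tilde q$. The derivation $\partial/\partial t-\partial/\partial z$ kills $\tau$ and $c$. Applying it to this equation gives $\tilde m_{(t)}\equiv-\tilde q$, and applying $\partial/\partial s$ then gives $\tilde m_{(s)}\equiv\tilde m_{(t)}P(c)$. Substituting $\delta$ and a $z$-independent cochain $f$ of degree $2$ into the same equation, we get
$$
\tilde m\{f,\delta\}-f\delta=(\tilde qw)\{f,\delta\}\,.
$$
The r.h.s.\ consists of $\tilde q\{f,\delta\}w$ and terms of the form $g\,(d\delta)\,c^j$. All of them are congruent to zero, because $d\delta\equiv dc=0$. Hence $f\cup\delta\equiv f\delta\equiv fc$. The two sides of (\ref{flow}) are thus congruent and independent of $z$, so they are equal.
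\end{remark}

\subsection{Example}
For $\Delta=\Delta_3$ we have $Hf=f\,d\tau$, and Eq.~(\ref{rho}) becomes the recursion (\ref{rec}). Let us apply it to the Weyl--Moyal product $\sum_jt^j\phi_j$ on $\mathcal A=k[x^1,\ldots,x^{2r}]$. Here $k$ has characteristic zero and
$$
\phi_j(a,b)=\frac1{j!}\,\omega^{\alpha_1\beta_1}\cdots\omega^{\alpha_j\beta_j}
\frac{\partial^ja}{\partial x^{\alpha_1}\cdots\partial x^{\alpha_j}}\,
\frac{\partial^jb}{\partial x^{\beta_1}\cdots\partial x^{\beta_j}}
$$
for a constant non-degenerate skew-symmetric matrix $\omega$. Following \cite{SS}, let $A_0$ be the deformed algebra, let $A_1$ be a copy of $A_0$ regarded as a bimodule, and let $\partial:A_1\to A_0$ be the identity map.

Set $t=0$, so that $a\ast b=\sum_jz^j\phi_j(a,b)$. Each step of (\ref{rec}) discards the constant term, lowers the power of $z$ by one, and then raises it by $j$ while applying $\phi_j$. For $a,b\in A_0$ and $v_1,\ldots,v_n\in A_1$, $n\geq1$, this gives
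$$
m_{n+2}(a,b,v_1,\ldots,v_n)=s^n\sum\phi_{j_n}\big(\cdots\phi_{j_2}(\phi_{j_1}(a,b),v_1)\cdots,v_{n-1}\big)\cdot v_n\,,
$$
where the sum is over the non-negative integers with
$$
j_1+\cdots+j_i\geq i\quad(1\leq i<n)\,,\qquad j_1+\cdots+j_n=n\,.
$$
These sequences encode Dyck paths, so the number of terms is the Catalan number $\frac1{n+1}\binom{2n}{n}$. The same formula holds for $a\in A_0$, $b\in A_1$, and with the opposite sign for $a\in A_1$, $b\in A_0$. All other components vanish. In particular,
\begin{align*}
m_3(a,b,v_1)&=s\,\phi_1(a,b)\cdot v_1\,,\\
m_4(a,b,v_1,v_2)&=s^2\big(\phi_2(a,b)\cdot v_1+\phi_1(\phi_1(a,b),v_1)\big)\cdot v_2\,,
\end{align*}
in agreement with \cite{SS1,SS2}. If all the $v_i$ equal $1$, the recursion merely shifts the coefficients of $a\ast b$, and we recover the relation $m_{n+2}(a,b,1,\ldots,1)=s^n\phi_n(a,b)$ noted in \cite{SS}.

\end{document}
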